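\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rH}{\mathrm H}
\newcommand{\rN}{\mathrm N}
\newcommand{\rI}{\mathrm I}
\newcommand{\rD}{\mathrm D}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The concavity of R\'enyi entropy power\\ below the Sobolev exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $p$-th R\'enyi entropy power is known to be concave along the equation $\partial_tu=\Delta u^p$ in $\R^n$ when $p\ge1-1/n$. For every $n\ge3$ we prove concavity below this exponent for a class of initial densities that contains all log-concave ones. Our range is optimal for $n\le5$. For $n\ge5$ it is $p\ge1-\frac{4}{3(n+1)}$, and concavity fails in this class for $p<1-\frac4{3n}$. In every dimension we also find the optimal exponent above which the entropy power becomes concave in finite time for all rapidly decaying data. Without hypotheses on the data, both properties fail for every $n/(n+2)<p<1-1/n$.
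\end{abstract}

\section{Introduction}
\IEEEPARstart{F}{or} a probability density $f$ on $\R^n$ and a positive exponent $p\ne1$ with $p>1-2/n$, the R\'enyi entropy and the R\'enyi entropy power of order $p$ are
\begin{equation}\label{def}
 \rH_p(f)=\frac1{1-p}\log\int_{\R^n}f^p\dd x,\qquad \rN_p(f)=\exp\big(\nu\,\rH_p(f)\big),
\end{equation}
where $\mu=2+n(p-1)$ and $\nu=\mu/n$. The limit $p\to1$ gives Shannon's entropy power, which is concave along the heat flow by a theorem of Costa \cite{Cos}; see Villani \cite{Vil} for a short proof. Savar\'e and Toscani \cite{ST} introduced the power $\rN_p$ and extended Costa's theorem to the equation
\begin{equation}\label{nl}
 \partial_tu=\Delta u^p,\qquad u(\cdot,0)=u_0,
\end{equation}
in the form
\begin{equation}\label{conc}
 \frac{\mathrm d^2}{\mathrm dt^2}\rN_p(u(\cdot,t))\le0 .
\end{equation}

Their theorem is stated for $p>1-2/n$, but the Cauchy--Schwarz step of the proof needs $p\ge1-1/n$. This restriction was stressed by Dolbeault and Toscani \cite{DT} and by Guo, Yuan and Gao \cite{GYG}. At $p=1-1/n$, inequality \eqref{conc} yields the sharp Sobolev inequality. The theorem has since been carried over to manifolds \cite{LL} and to doubly nonlinear equations \cite{WW}; for the different problem of R\'enyi entropies along the linear heat flow, see \cite{WY}. To our knowledge, no earlier work proves \eqref{conc} for a nontrivial class of solutions with $p<1-1/n$.

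If $p\le n/(n+2)$, the entropy power of every solution is infinite for $t>0$ (see Section \ref{sec:self}). The range that remains to be understood is therefore
\begin{equation}\label{range}
 n\ge3,\qquad \frac n{n+2}<p<1-\frac1n ,
\end{equation}
and we assume \eqref{range} throughout. Two exponents $p_2\le p_1$ in this interval govern the answer:
\begin{equation}\label{p12}
 \frac1{1-p_1}=\begin{cases}\frac n2+\sqrt{n-1},&n\le5,\\[2pt] \frac34(n+1),&n\ge5,\end{cases}
 \qquad
 \frac1{1-p_2}=\begin{cases}\frac n2+\sqrt{n-1},&n\le10,\\[2pt] \frac23(n+2),&n\ge10.\end{cases}
\end{equation}
Our main result requires no symmetry, no smoothness and no closeness to a self-similar solution.

\begin{thm}\label{T1}
Let $p\ge p_1$, and let $u_0$ be a probability density such that $u_0^{(p-1)/2}:\R^n\to(0,+\infty]$ is convex. Then \eqref{conc} holds for all $t>0$. In particular, it holds for every log-concave $u_0$.
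\end{thm}

For large times, convexity can be replaced by the tail condition
\begin{equation}\label{tail}
 \sup_{R>0}R^{\frac2{1-p}-n}\int_{|x|>R}u_0\dd x<\infty .
\end{equation}
We call a function \emph{eventually concave} if it is concave on some half-line $[T,\infty)$.

\begin{thm}\label{T2}
Let $u_0$ be a probability density.
\begin{itemize}
\item[(a)] If $p>p_2$ and \eqref{tail} holds, then $\rN_p(u(\cdot,t))$ is eventually concave.
\item[(b)] Suppose that $u_0^{p-1}$ is a nondecreasing convex function of $|x|^2$ with values in $(0,+\infty]$, as for the standard Gaussian or the uniform density on a centered ball. If $p\ge p_2$, then \eqref{conc} holds for all $t>0$. If $p<p_2$, then $\rN_p(u(\cdot,t))$ is not eventually concave, unless $u_0$ is a Barenblatt profile.
\end{itemize}
\end{thm}

The hypotheses on $u_0$ cannot be dropped. In particular, the statement of \cite{ST} is false in the whole range \eqref{range}.

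\begin{thm}\label{T3}
For every $p$ in \eqref{range} the following hold.
\begin{itemize}
\item[(a)] There is a smooth compactly supported probability density $u_0$ for which $\rN_p(u(\cdot,t))$ is not concave.
\item[(b)] There is a probability density $u_0$ for which $\rN_p(u(\cdot,t))$ is finite for all $t$ and is not eventually concave.
\item[(c)] If $p<1-\frac4{3n}$, there is a probability density with $u_0^{(p-1)/2}$ convex for which $\rN_p(u(\cdot,t))$ is not concave.
\end{itemize}
\end{thm}

Thus $p_2$ cannot be lowered in Theorem \ref{T2}(a), in any dimension. For $n=3,4,5$ we have $p_1=p_2=4\sqrt2-5$, $\sqrt3-1$, $7/9$ respectively, so Theorem \ref{T1} is optimal, already for Gaussian data. For $n\ge6$ we do not find the exact range in Theorem \ref{T1}: the conclusion is true for $\frac1{1-p}\ge\frac34(n+1)$ and false for $\frac1{1-p}<\frac34n$. We also leave open the case of general log-concave data with $p_2\le p<p_1$, and the endpoint $p=p_2$ in Theorem \ref{T2}(a).

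The proof of \cite{ST} discards the trace-free part of the Hessian of $u^{p-1}$. We show that this term controls the variance of $\Delta u^{p-1}$, which enters with the wrong sign when $p<1-1/n$. Sections \ref{sec:self} and \ref{sec:lyap} prepare this reduction, and Section \ref{sec:iso} gives an isoperimetric consequence. The positive results are proved in Section \ref{sec:proof} and the negative ones in Section \ref{sec:opt}.

\section{Self-similar solutions and the pressure}\label{sec:self}

We set
\[
 a=\frac1{1-p},\qquad m=2a-2,\qquad k=\frac{n-1}n,\qquad \omega(x)=\sqrt{1+|x|^2}.
\]
Then \eqref{range} means $n<m<2n-2$, and $\mu=2-n/a\in(0,1)$.

For nonzero $0\le u_0\in L^1$, problem \eqref{nl} has a unique solution, which is smooth and positive for $t>0$. Mass is conserved, and the flow preserves order and contracts $L^1$ distances \cite{HP,Vaz}. The pressure $P=p\,u^{p-1}$ solves
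\begin{equation}\label{press}
 \partial_tP=P\Delta P-a|\nabla P|^2 .
\end{equation}
We write
\[
 E(t)=\int u^p\dd x,\qquad N(t)=\rN_p(u(\cdot,t))=E(t)^{1/q},\qquad q=\frac1{a\nu}=\frac n{2a-n}>1,
\]
and keep this notation for solutions of any mass. The mass can always be normalized by passing to $c\,u(x,c^{p-1}t)$, which does not affect concavity.

The Barenblatt solutions have pressure
\begin{equation}\label{bar}
 P(x,t)=\frac{|x|^2+b\,t^{2/\mu}}{2a\mu\,t},\qquad b>0,
\end{equation}
and their time slices are the Barenblatt profiles. For these solutions $N(t)=ct$, where both $c$ and the mass tend to $0$ as $b\to\infty$. We denote by $M_p$ the Barenblatt solution with the same mass as $u$.

We use two results of Bonforte and Simonov \cite[Theorems 1.1 and 1.3]{BS}, which go back to V\'azquez \cite{Vaz03} under a pointwise decay assumption. If \eqref{tail} holds, then for $t$ in any compact subset of $(0,\infty)$
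\begin{equation}\label{ghp}
 c\,\omega^{-2a}\le u(\cdot,t)\le C\omega^{-2a}
\end{equation}
with positive constants $c,C$, and moreover
\begin{equation}\label{urec}
 \lim_{t\to\infty}\ \sup_x\left|\frac{u(x,t)}{M_p(x,t)}-1\right|=0 .
\end{equation}
The lower bound in \eqref{ghp} holds for all data and all $1-2/n<p<1$ \cite{BS}. It gives $u^p\ge c\,\omega^{-m}$, which is why $N=\infty$ when $p\le n/(n+2)$.

We call a density \emph{regular} if its pressure is smooth and
\begin{equation}\label{reg}
 P\ge c\,\omega^2,\qquad |\rD^iP|\le C_i\,\omega^{2-i}\quad(i\ge0).
\end{equation}

\begin{lem}\label{Lreg}
If \eqref{tail} holds, then $u(\cdot,t)$ is regular, locally uniformly for $t\in(0,\infty)$. If $u_0$ is regular, the same is true for $t\in[0,\infty)$.
\end{lem}
\begin{IEEEproof}
For $R\ge1$ the function $R^{2a}u(Rx,t)$ solves the same equation. By \eqref{ghp} it lies between two positive constants on $\{1/2<|x|<2\}$, uniformly in $R$. The interior estimates for uniformly parabolic quasilinear equations \cite{LSU} bound all its derivatives at $|x|=1$, and they also apply to $u$ on bounded sets. This gives \eqref{reg}. If $u_0$ is regular, comparison with two time-translated Barenblatt solutions gives \eqref{ghp} down to $t=0$. The rescaled data are then bounded in every $C^i$ on the annulus, so the estimates hold up to the initial time.
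\end{IEEEproof}

We shall also use the self-similar variables
\begin{equation}\label{ss}
 P(x,t)=\frac{t^{2/\mu-1}}{2a\mu}\,\Pi(y,\tau),\qquad y=t^{-1/\mu}x,\qquad t^{1/\mu}=e^{2a\tau},
\end{equation}
in which $\partial_\tau\Pi=\Pi\Delta\Pi-a|\nabla\Pi|^2+2a\,y\cdot\nabla\Pi-2n\Pi$. By \eqref{urec} and interior estimates, $\Pi\to b+|y|^2$ locally uniformly with all derivatives as $\tau\to\infty$.

For a radial solution put $s=|y|^2$, $z=\Pi_s$ and $\psi=\Pi_{ss}$. Let $\Delta_d=4s\partial_s^2+2d\,\partial_s$ be the radial Laplacian of $\R^d$. Differentiating the equation for $\Pi$ gives
\begin{align}
 \partial_\tau z&=\Pi\,\Delta_{n+2}z+\big(4a-(8a-4)z\big)sz_s+(4a-2n)(1-z)z,\label{zeq}\\
 \partial_\tau\psi&=\Pi\,\Delta_{n+4}\psi+4(a-mz)s\psi_s-V\psi,\label{psieq}
\end{align}
where $V=(16a-6n-8)z-8a+2n+(8a-4)s\psi$.

Both of our convexity hypotheses propagate in time.

\begin{lem}\label{Lconv}
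The data of Theorems \ref{T1} and \ref{T2}(b) satisfy $u_0\le C\omega^{-2a}$, and hence \eqref{tail}. Moreover, for all $p$ in \eqref{range} and all $t>0$:
\begin{itemize}
\item[(a)] if $u_0^{(p-1)/2}$ is convex, then $\sqrt{P(\cdot,t)}$ is convex;
\item[(b)] if $u_0$ is as in Theorem \ref{T2}(b), then $z>0$ and $\psi\ge0$, with $\psi>0$ unless $u_0$ is a Barenblatt profile.
\end{itemize}
\end{lem}

Part (a) is the counterpart of the root concavity of the porous medium pressure \cite{DHL}; for fast diffusion in convex domains see \cite{LV,ILS}. Appendix \ref{app:conv} contains a proof of the lemma in our setting.

\section{The second derivative and a Lyapunov functional}\label{sec:lyap}

Given a regular density with pressure $P$, let $\av{\cdot}$ and $\Var$ denote mean and variance for the probability measure proportional to $P^{-m/2}\dd x$, that is, to $u^p\dd x$. Let $\rD_0^2\varphi=\rD^2\varphi-\frac1n(\Delta\varphi)\,\mathrm{Id}$ be the trace-free Hessian, and let
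\[
 \rI_p(f)=\Big(\int f^p\dd x\Big)^{-1}\int\frac{|\nabla f^p|^2}{f}\dd x
\]
be the generalized Fisher information. On the time intervals of Lemma \ref{Lreg} we have $N'=\nu N\,\rI_p(u)$ and
\begin{equation}\label{second}
 N''=2a^2\nu N\left(\frac1{K_0}\Var(\Delta P)-\av{|\rD_0^2P|^2}\right),\qquad K_0=\frac{an}{n-a}.
\end{equation}
This is the computation of \cite{ST}, in the form given in \cite{DT}; we verify it in Appendix \ref{app:id}. Concavity is thus equivalent to
\begin{equation}\label{goal}
 \Var(\Delta P)\le K_0\av{|\rD_0^2P|^2}.
\end{equation}
We shall prove inequalities of this type with the constants
\begin{equation}\label{Ki}
 K_i=\frac1k\Big(1+\frac{nm}{\Lambda_i}\Big),\qquad \Lambda_i=\kappa_i(m-n-\kappa_i),\qquad \kappa_i=\min\Big\{i,\frac{m-n}2\Big\},\qquad i=1,2.
\end{equation}
The exponents \eqref{p12} are determined by the following fact, checked in Appendix \ref{app:const}:
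\begin{equation}\label{sign}
 K_0-K_i\ \text{ has the sign of }\ p-p_i .
\end{equation}

For the negative results we use the second moment $\Theta(t)=\int|x|^2u\dd x$ and the functional
\begin{equation}\label{L}
 \mathcal L=N\big(\Theta\,\rI_p(u)-n^2E\big)=\frac{N\Theta}{E}\,\min_{c\in\R}\int|a\nabla P-cx|^2u\dd x\ \ge0 .
\end{equation}
The second equality follows from $\nabla u^p=-au\nabla P$, which gives $\int a\,x\cdot\nabla P\,u\dd x=nE$. The deficit $\Theta\,\rI_p-n^2E$ was studied in \cite{DT}.

\begin{lem}\label{LL}
If \eqref{tail} holds and $N$ is eventually concave, then $\mathcal L$ stays bounded as $t\to\infty$, and
\[
 N(t)=c_1(t+t_1)+o(1/t)
\]
for some $c_1>0$ and $t_1\in\R$.
\end{lem}
\begin{IEEEproof}
We have $\nu\mathcal L=\Theta N'-\nu n^2NE$, $\Theta'=2nE$ and $(NE)'=(1+q)EN'=\frac{2}{n\nu}EN'$. Hence
\[
 \nu\mathcal L'=\Theta N''.
\]
If $N$ is concave on $[T,\infty)$, then $\mathcal L$ is nonincreasing there and $\int_T^\infty\Theta|N''|\dd t\le\nu\mathcal L(T)$. By \eqref{urec}, $\Theta\ge ct^{2/\mu}$ for large $t$, and $N(t)/t$ has a limit $c_1>0$. Thus $N'(t)=c_1+O(t^{-2/\mu})$. Since $2/\mu>2$, one integration gives the expansion.
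\end{IEEEproof}

\section{An isoperimetric inequality below the Sobolev exponent}\label{sec:iso}

Let $\gamma_{n,p}$ be the value of $\rN_p\,\rI_p$ on the Barenblatt profiles of unit mass. For $1-1/n\le p<1$, the inequality $\rN_p(f)\,\rI_p(f)\ge\gamma_{n,p}$ is a sharp Gagliardo--Nirenberg--Sobolev inequality \cite{DD,ST}. As observed in \cite{DT}, it cannot hold for all densities in the range \eqref{range}.

To see this, take a smooth compactly supported probability density $g$ with finite $\rI_p(g)$. Let $f_R=(1-\eps)g+\eps R^{-n}g((\cdot-x_R)/R)$, with $x_R$ chosen so that the two supports are disjoint. Since $n>a$, the second term dominates both $\int f_R^p$ and $\int|\nabla f_R^p|^2/f_R$ as $R\to\infty$. Therefore
\[
 \rN_p(f_R)\,\rI_p(f_R)\longrightarrow\eps^{m/n-1}\,\rN_p(g)\,\rI_p(g),
\]
which is arbitrarily small. Convexity restores the inequality with its sharp constant.

\begin{cor}
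Under the assumptions of Theorem \ref{T1},
\[
 \rN_p(u(\cdot,t))\ge\rN_p(u_0)+\nu\gamma_{n,p}\,t\qquad(t\ge0).
\]
If $u_0$ is also regular, then $\rN_p(u_0)\,\rI_p(u_0)\ge\gamma_{n,p}$. Barenblatt profiles give equality in both inequalities.
\end{cor}
\begin{IEEEproof}
By \eqref{urec}, $N(t)/t\to\nu\gamma_{n,p}$, so concavity gives $N'\ge\nu\gamma_{n,p}$ on $(0,\infty)$. By Lemma \ref{Lconv}, $u$ lies below a time-translated Barenblatt solution, so $N$ is continuous at $0$. For regular data, $N'$ is continuous at $0$ as well.
\end{IEEEproof}

\section{Proof of the concavity}\label{sec:proof}

\subsection{Pressures with convex square root}

\begin{prop}\label{P1}
Let $P=W^2$ satisfy \eqref{reg}, with $W>0$ convex. Then
\[
 \Var(\Delta P)\le K_1\av{|\rD_0^2P|^2}.
\]
\end{prop}

We combine the identity $\dv\rD_0^2P=k\nabla\Delta P$ with duality and Bochner's formula, as De Lellis and Topping do with the Bianchi identity in their almost-Schur lemma \cite{DLT}. For this $L^2$ method in the setting of log-concave and convex measures, see \cite{CFM,Ngu}. The additional ingredient is the pointwise bound \eqref{commute}, which uses the fact that the same $P$ defines both the function and the measure.

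\begin{IEEEproof}
Put
\begin{equation}\label{j}
 \kappa=\kappa_1\in(0,1],\qquad\lambda=m-n-\kappa,\qquad j=\frac{\kappa m}{n+2\kappa-1}.
\end{equation}
Since $n+2\kappa\le m<2n-2$, we have $\kappa<j\le m/(n+1)<2$. For $\phi\in C_c^\infty(\R^n)$ define
\[
 X=W^j\nabla\phi,\qquad Z=W^j\rD^2\phi,\qquad \eta=\frac{\nabla W\cdot X}W,\qquad h=\frac{\rD^2W(X,X)}W\ge0,
\]
and
\[
 g=-W^m\dv(W^{-m}X)=(m-j)\eta-\tr Z .
\]
Let $Z_0$ be the trace-free part of $Z$, and set $\zeta=|Z_0|/\sqrt k$, $Y=(h+\eta^2)^{1/2}$ and $A_0=\rD_0^2P$.

\emph{Step 1: the covariance of $g$ and $\Delta P$.} Two integrations by parts give
\begin{equation}\label{cov}
 k\av{g\,\Delta P}=\av{X\cdot\dv A_0}=\av{-A_0:Z_0+(m-j)\frac{A_0(\nabla W,X)}W}.
\end{equation}
Let $B$ be the nonnegative square root of the matrix
\[
 \tfrac12\rD^2P=\nabla W\otimes\nabla W+W\rD^2W .
\]
Then $|BX|=WY$. Since $B^2\ge\nabla W\otimes\nabla W$, we can write $\nabla W=Be$ with $|e|\le1$. The matrix $A_0$ commutes with $B$. Being symmetric and trace-free, it has operator norm at most $\sqrt k\,|A_0|$. Hence
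\begin{equation}\label{commute}
 |A_0(\nabla W,X)|=|A_0(e,BX)|\le\sqrt k\,|A_0|\,WY ,
\end{equation}
and \eqref{cov} yields
\begin{equation}\label{step1}
 k\av{g\,\Delta P}^2\le\av{|A_0|^2}\av{\big(\zeta+(m-j)Y\big)^2}.
\end{equation}

\emph{Step 2: Bochner's formula.} For smooth $U$,
\[
 \int(\Delta\phi-\nabla U\cdot\nabla\phi)^2e^{-U}\dd x=\int\big(|\rD^2\phi|^2+\rD^2U(\nabla\phi,\nabla\phi)\big)e^{-U}\dd x .
\]
With $U=(m-2j)\log W$ this reads
\begin{equation}\label{boch}
 \av{(g-j\eta)^2}=\av{k\zeta^2+\tfrac1n\big((m-j)\eta-g\big)^2+(m-2j)(h-\eta^2)}.
\end{equation}
The choice \eqref{j} gives the algebraic identity
\begin{multline}\label{alg}
 (g-j\eta)^2-\tfrac1n\big((m-j)\eta-g\big)^2+(m-2j)\eta^2\\
 =k\left[\frac{(n+\kappa)(j-\kappa)}{\kappa\lambda}\,g^2-(j-\kappa)(m-j)\,\eta^2-\frac{j(1-\kappa)}{\kappa\lambda}(g-\lambda\eta)^2\right]
\end{multline}
and the inequality
\begin{equation}\label{alg2}
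 m-2j\ge k(j-\kappa)(m-j);
\end{equation}
see Appendix \ref{app:const}. Since $h\ge0$ and $\kappa\le1$, relations \eqref{boch}--\eqref{alg2} imply
\[
 \av{\zeta^2+(j-\kappa)(m-j)Y^2}\le\frac{(n+\kappa)(j-\kappa)}{\kappa\lambda}\av{g^2}.
\]
Now $1+\frac{m-j}{j-\kappa}=\frac{n+\lambda}{j-\kappa}$, so the Cauchy--Schwarz inequality gives
\[
 \av{\big(\zeta+(m-j)Y\big)^2}\le\frac{(n+\kappa)(n+\lambda)}{\kappa\lambda}\av{g^2}=kK_1\av{g^2}.
\]
Together with \eqref{step1}, this shows that
\begin{equation}\label{dual}
 \av{g\,\Delta P}^2\le K_1\av{|A_0|^2}\av{g^2}.
\end{equation}

\emph{Step 3: density.} Let $v\in L^2(W^{-m}\dd x)$ be orthogonal to all the functions $g$. Then $\dv(W^{j-m}\nabla v)=0$ in distributions, so $v$ is smooth. Let $\chi_R$ be a standard cutoff at radius $R$. Testing with $\chi_R^2v$ gives
\[
 \int\chi_R^2|\nabla v|^2W^{j-m}\dd x\le4\int|\nabla\chi_R|^2v^2W^{j-m}\dd x\le CR^{j-2}\to0 .
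\]
Thus $v$ is constant, and the functions $g$ are dense among those of mean zero. Letting $g\to\Delta P-\av{\Delta P}$ in \eqref{dual} proves the proposition.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{T1}]
By Lemmas \ref{Lreg} and \ref{Lconv}(a), Proposition \ref{P1} applies at every $t>0$. By \eqref{sign}, $K_1\le K_0$, so \eqref{goal} holds.
\end{IEEEproof}

\subsection{Radial pressures and large times}

\begin{prop}\label{P2}
Let $P$ satisfy \eqref{reg}, and let $\varphi$ be smooth with $|\rD^i\varphi|\le C_i\,\omega^{2-i}$ for all $i\ge0$. Then
\begin{equation}\label{korn}
 \Var(\Delta\varphi)\le K_2\av{|\rD_0^2\varphi|^2}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $P=G(|x|^2)$ with $G'>0$ and $G''\ge0$, and $\varphi$ is radial;
\item[(b)] $P$ is the pressure of a Barenblatt profile.
\end{itemize}
\end{prop}

For a Barenblatt profile, inequality \eqref{HP} below is a known Hardy--Poincar\'e inequality \cite{DM,BBDGV}. In terms of the linearized spectrum computed by Denzler and McCann \cite{DM}, $p_2$ is the exponent at which the radial spectrum above the dilation mode reaches the eigenvalue of the translations.

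\begin{IEEEproof}
(a) Let $r=|x|$. A dot denotes $r\,\mathrm d/\mathrm dr$, and integrals in this part are taken with respect to $\mathrm dr/r$. Put
\[
 v=\frac{\varphi_r}r,\qquad \xi=\frac{\dot P}{2P}>0,\qquad w=r^nP^{-m/2}.
\]
Then $\Delta\varphi=\dot v+nv$, $|\rD_0^2\varphi|^2=k\dot v^2$ and $\dot w=(n-m\xi)w$. For every constant $c$, integration by parts gives
\[
 \int w\big(\dot v+n(v-c)\big)^2=\int w\dot v^2+nm\int w\xi(v-c)^2 .
\]
It is therefore enough to prove
\begin{equation}\label{HP}
 \Lambda_2\min_c\int w\xi(v-c)^2\le\int w\dot v^2 .
\end{equation}

Let $\kappa=\kappa_2$ and $\beta=m-(n+\kappa)/\min\{\xi,1\}$, a locally Lipschitz function. We claim that, almost everywhere,
\begin{equation}\label{ric}
 \dot\beta+\beta(m\xi-n-\xi\beta)\ge\Lambda_2 .
\end{equation}
The convexity of $G$ gives $\dot\xi\ge2\xi(1-\xi)$. Where $\xi<1$, the bracket in \eqref{ric} equals $\kappa$, and $\dot\beta\ge\kappa(n+\kappa)(1/\xi-1)$ because $\kappa\le2$. Where $\xi\ge1$, we have $\beta=m-n-\kappa>0$, $\dot\beta=0$ almost everywhere, and the bracket is at least $\kappa$. Both cases give \eqref{ric}.

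For $F\in C_c^1(0,\infty)$, expand $\int(\dot F+\xi\beta F)^2/(w\xi)\ge0$ and integrate the mixed term by parts. By \eqref{ric},
\[
 \Lambda_2\int\frac{F^2}w\le\int\frac{\dot F^2}{w\xi}.
\]
Every $g\in C_c(0,\infty)$ with $\int w\xi g=0$ has the form $g=-\dot F/(w\xi)$ for such an $F$. Hence
\[
 \Big(\int w\xi gv\Big)^2=\Big(\int F\dot v\Big)^2\le\frac1{\Lambda_2}\int w\xi g^2\int w\dot v^2 ,
\]
and \eqref{HP} follows by density.

(b) By scaling we may take $P=1+|x|^2$. Both sides of \eqref{korn} are rotation invariant quadratic forms in $\varphi$. They therefore split into the contributions of the spherical mean of $\varphi$ and of the remainder. Part (a) covers the former, so assume that $\varphi$ has zero mean on each sphere centered at $0$. Put
\begin{align*}
 \mathcal A&=\int P^{1-a}(\Delta\varphi)^2\dd x,&
 \mathcal B&=\int P^{-a}|\nabla\varphi|^2\dd x,\\
 \mathcal C&=\int P^{-1-a}\varphi^2\dd x,&
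 \mathcal T&=\int P^{-1-a}\big(|x|^2|\nabla\varphi|^2-(x\cdot\nabla\varphi)^2\big)\dd x .
\end{align*}
The Poincar\'e inequality on the sphere gives $(n-1)\mathcal C\le\mathcal T$. In Appendix \ref{app:id} we check that
\begin{align}
 \int P^{1-a}|\rD_0^2\varphi|^2\dd x&=k\mathcal A-m(n-1)\mathcal B+2am\mathcal T,\label{id1}\\
 \int P^{-1-a}\big(P\Delta\varphi-2a\,x\cdot\nabla\varphi+2a\varphi\big)^2\dd x&=\mathcal A-2an\mathcal B+4a^2(\mathcal T+\mathcal C).\label{id2}
\end{align}
From \eqref{id2} we get $2an\mathcal B\le\mathcal A+4a^2\mathcal T/k$. Inserting this in \eqref{id1} gives
\[
 \int P^{1-a}|\rD_0^2\varphi|^2\dd x\ge k\Big(1-\frac m{2a}\Big)\mathcal A=\frac ka\,\mathcal A .
\]
Finally, $a=1+m/2\le kK_2$, because $\Lambda_2\le2(m-n)<2n$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{T2}(a), and of Theorem \ref{T2}(b) for $p\ge p_2$]
The assertion in (b) follows from Lemmas \ref{Lreg} and \ref{Lconv}(b), Proposition \ref{P2}(a) with $\varphi=P$, and \eqref{sign}.

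For (a), use \eqref{sign} to choose $\eps\in(0,1)$ with $\frac{1+\eps}{1-\eps}K_2\le K_0$. By \eqref{urec}, $(1-\eps)M_p^p\le u^p\le(1+\eps)M_p^p$ on $\R^n$ for all large $t$. Apply Proposition \ref{P2}(b) with the weight $M_p^p$, taking for $\varphi$ the pressure $P$ of $u$. We obtain
\[
 \min_c\int(\Delta P-c)^2u^p\dd x\le(1+\eps)K_2\int|\rD_0^2P|^2M_p^p\dd x\le K_0\int|\rD_0^2P|^2u^p\dd x,
\]
which is \eqref{goal}.
\end{IEEEproof}

\section{Failure of the concavity}\label{sec:opt}

\subsection{Slow radial decay}

\begin{IEEEproof}[Proof of Theorem \ref{T2}(b) for $p<p_2$]
By Lemma \ref{LL} it suffices to show that $\mathcal L\to\infty$. By \eqref{urec}, $N$, $\Theta$ and $E$ are comparable to $t$, $t^{2/\mu}$ and $t^{2/\mu-1}$ for large $t$. In the variables \eqref{ss}, formula \eqref{L} therefore gives
\begin{equation}\label{Llow}
 \mathcal L\ge c\,e^{4a\tau}\min_{c'\in\R}\int_{\R^n}(z-c')^2\,|y|^2(b+|y|^2)^{-a}\dd y .
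\end{equation}

By Lemma \ref{Lconv}(b), $\psi>0$. We view $\psi$ and $\Pi$ as radial functions on $\R^{n+4}$, and put $\varrho=(b+|y|^2)^{1-a}$. There are radial functions $\phi\in C_c^\infty(\R^{n+4}\setminus\{0\})$ with $\int\varrho\phi^2=1$ for which $\int\varrho\,(b+|y|^2)|\nabla\phi|^2$ is arbitrarily close to $(2-\kappa_2)^2$. Indeed, if $m>n+4$, then $\varrho$ is integrable and we cut off a constant. If $m\le n+4$, we normalize $|y|^{\kappa_2-2}\chi(R^{-1}\log|y|)$, with $0\ne\chi\in C_c^\infty(1,2)$, and let $R\to\infty$. Moreover,
\[
 (2-\kappa_2)^2+8a-4n-8=\Lambda_2+4a-2n<2a,
\]
since $p<p_2$ means $\Lambda_2<2(n-a)$ (Appendix \ref{app:const}). We can thus fix $\phi$ and $\sigma<2a$ such that
\begin{equation}\label{ray}
 \int\varrho\,(b+|y|^2)|\nabla\phi|^2+8a-4n-8<\sigma .
\end{equation}

Let $J=2(a-mz)y-\varrho^{-1}\nabla(\varrho\Pi)$. As $\tau\to\infty$, we have $J\to0$ and $V\to8a-4n-8$ locally uniformly. With $\ell=\log\psi$, equation \eqref{psieq} gives
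\begin{align*}
 \frac{\mathrm d}{\mathrm d\tau}\int\varrho\phi^2\ell
 &=\int\varrho\Big(\Pi\phi^2|\nabla\ell|^2-2\Pi\phi\nabla\phi\cdot\nabla\ell+\phi^2J\cdot\nabla\ell-V\phi^2\Big)\\
 &\ge-\int\varrho\Big(\Pi\Big|\nabla\phi-\frac{\phi J}{2\Pi}\Big|^2+V\phi^2\Big).
\end{align*}
By \eqref{ray}, the last expression is at least $-\sigma$ for large $\tau$. Jensen's inequality then yields $\int\varrho\phi^2\psi\ge ce^{-\sigma\tau}$.

Let $\phi$ be supported in $\{s_1\le s\le s_2\}$ with $s_1>0$. Since $\psi=z_s$, we get $z(s_2,\tau)-z(s_1,\tau)\ge ce^{-\sigma\tau}$. As $z$ is increasing in $s$, it differs from any given constant by at least half this amount, either on all of $\{s\le s_1\}$ or on all of $\{s\ge s_2\}$. Now \eqref{Llow} gives $\mathcal L\ge ce^{(4a-2\sigma)\tau}\to\infty$.
\end{IEEEproof}

\subsection{Distant sources}

For distant sources the quantity $E=N^q$ is asymptotically additive. Since $q>1$, this works against concavity.

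\begin{lem}\label{Ladd}
Let $u,v$ be solutions with nonzero data $u_0,v_0\le C\omega^{-2a}$. Let $u^R$ be the solution with datum $u_0+v_0(\cdot-Re_1)$. Then, for every $t>0$,
\[
 \lim_{R\to\infty}\int(u^R)^p\dd x=\int u^p\dd x+\int v^p\dd x .
\]
\end{lem}
\begin{IEEEproof}
By comparison, $u^R\ge g^R:=\max\{u,v(\cdot-Re_1)\}$. As $R\to\infty$, we have $\int g^R\to\int u+\int v$ and $\int(g^R)^p\to\int u^p+\int v^p$. Conservation of mass gives $\|u^R-g^R\|_1\to0$. It remains to prove that $\int(u^R-g^R)^p\to0$.

Let $Q=1+\min\{|x|^2,|x-Re_1|^2\}$. Then $\Delta Q\le2n$ in distributions, and $\int Q^{-\theta m/2}$ is bounded independently of $R$ when $\theta>n/m$. H\"older's inequality gives
\[
 \frac{\mathrm d}{\mathrm dt}\int Qu^R\le2n\int(u^R)^p\le C\Big(\int Qu^R\Big)^p .
\]
The integral $\int Qu^R$ is continuous at $t=0$, by comparison with a Barenblatt solution, and its initial value is bounded in $R$. It is therefore bounded in $R$ at each fixed time. For $n/m<\theta<1$, two more applications of H\"older's inequality give
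\[
 \int(u^R-g^R)^p\le C\Big(\int Q^\theta(u^R-g^R)\Big)^p\le C\|u^R-g^R\|_1^{(1-\theta)p}\to0 .
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{T3}]
Call a time $t>0$ \emph{bad} if $N(t)+N(3t)>2N(2t)$.

(a) Apply Lemma \ref{Ladd} to two Barenblatt solutions translated in time by positive amounts $t_1\ne t_2$. The entropy power of $u^R$ converges pointwise to
\begin{equation}\label{lq}
 \big(c_1^q(t+t_1)^q+c_2^q(t+t_2)^q\big)^{1/q},
\end{equation}
which is strictly convex. So $t=1$ is bad for large $R$. Multiply the datum by smooth compactly supported cutoffs increasing to $1$. The corresponding solutions increase to $u^R$, by comparison and $L^1$ contraction. By monotone convergence, $t=1$ is bad for one of them. It remains to normalize the mass.

(b) Let $f\le C\omega^{-2a}$ be a nonzero datum whose entropy power is eventually concave, and let $c_1,t_1$ be given by Lemma \ref{LL}. Add to $f$ a Barenblatt profile taken at a time $t_2\ne t_1$ and centered at $Re_1$. By Lemmas \ref{LL} and \ref{Ladd}, the new entropy power converges, as $R\to\infty$, to a function that differs from \eqref{lq} by $o(1/t)$. This function has the expansion
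\[
 c_3t+c_4+c_5/t+o(1/t),
\]
where $c_5>0$ because $q>1$ and $t_1\ne t_2$. All large times are bad for it, however small the added mass is. Choose first the added mass small, then such a time, and then $R$ large. In this way we create an arbitrarily late bad time, while changing the mass, and the values of $E$ at finitely many prescribed times, as little as we wish.

Start from a Barenblatt profile and iterate. If some step produces an entropy power that is not eventually concave, we are done. Otherwise, at step $i$ we create a bad time larger than $i$. We require the mass and $E(1),\dots,E(i)$ to increase by at most $2^{-i}$, and each earlier bad time to keep more than half of its original margin. The data increase to an integrable limit, and the functions $E$ converge by monotone convergence. The limit $E$ is nondecreasing and finite at the integers, hence finite everywhere. All the chosen times are bad for the limiting solution.

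(c) For $\delta>0$ the pressure $P_\delta=(1+\sqrt{\delta^2+r^2})^2$, where $r=|x|$, satisfies \eqref{reg} and has a convex square root. We have $|\rD^2P_\delta|\le C(1+1/r)$. Since $n\ge3$, dominated convergence shows that both sides of \eqref{goal} tend, as $\delta\to0$, to their values at $P=(1+r)^2$. For this pressure,
\[
 \Delta P=2n+\frac{2(n-1)}r,\qquad|\rD_0^2P|^2=\frac{4k}{r^2}.
\]
Beta integrals for the measure $r^{n-1}(1+r)^{-m}\dd r$ give
\[
 \av{r^{-1}}=\frac{m-n}{n-1},\qquad\av{r^{-2}}=\frac{(m-n)(m-n+1)}{(n-1)(n-2)}.
\]
Consequently,
\[
 \frac{\Var(\Delta P)}{\av{|\rD_0^2P|^2}}-K_0=\frac{n(m-1)}{m-n+1}-\frac{an}{n-a}=\frac{n(a-1)(3n-4a)}{(m-n+1)(n-a)} .
\]
This is positive for $a<3n/4$. Take $\delta$ small, and let $u_0$ be the probability density whose pressure is a multiple of $P_\delta$. Then $N''>0$ near $t=0$, by \eqref{second} and Lemma \ref{Lreg}.
\end{IEEEproof}

\appendices

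\section{Computation of the exponents}\label{app:const}

\emph{Proof of \eqref{sign}.} Since $m=2a-2$,
\[
 K_0=\frac1k\Big(1+\frac{nm}{2(n-a)}\Big).
\]
So $K_0-K_i$ has the sign of $\Lambda_i-2(n-a)$, which is a strictly increasing function of $a$. On the branch $\kappa_i=(m-n)/2$ this function equals $(a-n/2)^2-(n-1)$. The zero $a=n/2+\sqrt{n-1}$ lies on this branch when $\sqrt{n-1}-1\le i$, that is, for $n\le5$ if $i=1$ and for $n\le10$ if $i=2$. On the branch $\kappa_i=i$ the function equals $4a-3(n+1)$ if $i=1$, and $6a-4(n+2)$ if $i=2$. This gives \eqref{p12}.

\emph{Proof of \eqref{alg} and \eqref{alg2}.} The relations $m=n+\kappa+\lambda$ and $\kappa m=j(n+2\kappa-1)$ imply
\begin{gather*}
 m-j=\frac{j(n+\kappa-1)}\kappa,\qquad m-2j=\frac{j(n-1)}\kappa,\\
 (n+\kappa)(j-\kappa)=\kappa\lambda+j(1-\kappa),\qquad (j-\kappa)(m-j)=j(1+\lambda-j).
\end{gather*}
It follows that on both sides of \eqref{alg} the coefficients of $g^2$, $g\eta$ and $\eta^2$ are, respectively,
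\[
 k,\qquad\frac{2kj(1-\kappa)}\kappa,\qquad-\frac{kj(\kappa+\lambda-j\kappa)}\kappa .
\]
Inequality \eqref{alg2} reduces to $n/\kappa\ge1+\lambda-j$, which holds because $\kappa\le1$ and $\lambda<n-2$.

\section{Proof of identities \eqref{second}, \eqref{id1} and \eqref{id2}}\label{app:id}

In every integration by parts below, the boundary term on $\{|x|=R\}$ is $O(R^{n-m})$, and so it vanishes in the limit.

Put $w=u^p$, $S=\Delta P$ and $\Gamma=|\nabla P|^2/P$. The function $w$ is a constant multiple of $P^{1-a}$, so \eqref{press} gives
\begin{gather*}
 \partial_tw=(1-a)w(S-a\Gamma),\qquad\dv(w\nabla P)=w\big(S-(a-1)\Gamma\big),\\
 \partial_tS=P\Delta S-m\nabla P\cdot\nabla S+S^2-2a|\rD^2P|^2 .
\end{gather*}
Hence $E'=\int wS=(a-1)\int w\Gamma=E\,\rI_p(u)/a$. Next,
\[
 \int w\big(P\Delta S-m\nabla P\cdot\nabla S\big)=-a\int w\nabla P\cdot\nabla S=a\int wS\big(S-(a-1)\Gamma\big).
\]
When we differentiate $\int wS$, the terms containing $\Gamma$ cancel, and
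\[
 E''=2\int w\big(S^2-a|\rD^2P|^2\big)=2a\int w\Big(\frac{S^2}{K_0}-|\rD_0^2P|^2\Big).
\]
Since $N=E^{a\nu}$ and $a\nu-1=-2a/K_0$, formula \eqref{second} follows.

For \eqref{id1}, apply
\[
 \int w\big(|\rD^2\varphi|^2-(\Delta\varphi)^2\big)=\int\big(\Delta w\,|\nabla\varphi|^2-\rD^2w(\nabla\varphi,\nabla\varphi)\big)
\]
to $w=P^{1-a}$ with $P=1+|x|^2$, for which $\rD^2w=-mP^{-a}\,\mathrm{Id}+2amP^{-1-a}x\otimes x$.

For \eqref{id2}, put $L\varphi=P\Delta\varphi-2a\,x\cdot\nabla\varphi=P^{1+a}\dv(P^{-a}\nabla\varphi)$. Expand $(L\varphi)^2$ and treat the mixed term by Rellich's identity
\[
 \int\Delta\varphi\;X\cdot\nabla\varphi=\int\Big(\tfrac12\dv X\,|\nabla\varphi|^2-\rD X(\nabla\varphi,\nabla\varphi)\Big),\qquad X=P^{-a}x .
\]
This gives $\int P^{-1-a}(L\varphi)^2=\mathcal A-2a(n-2)\mathcal B+4a^2\mathcal T$. Since $\int P^{-1-a}\varphi L\varphi=-\mathcal B$, we obtain \eqref{id2}.

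\section{Proof of Lemma \ref{Lconv}}\label{app:conv}

(a) Let $W=\sqrt P$, with initial value $W_0$. The high sublevel sets of $W_0$ are convex and have finite positive measure, so they are bounded. Thus $W_0$ grows at least linearly. Also $\inf W_0>0$. Otherwise, convexity would give $W_0(x)\le C|x-x_0|$ on a truncated open cone with some vertex $x_0$, and $W_0^{-2a}$ would not be integrable. Hence $W_0\ge c\,\omega$, that is, $u_0\le C\omega^{-2a}$.

Almost everywhere, $W_0$ is the supremum of a sequence of affine functions $\ell_i$. Starting from $F=c\,\omega$, apply successively the operations
\[
 F\mapsto\tfrac12\Big(F+\ell_i+\sqrt{(F-\ell_i)^2+\delta^2\omega^2}\Big),\qquad i=1,\dots,I .
\]
The result is convex, is at least $c\,\omega$, and its square satisfies \eqref{reg}. As $\delta\to0$ and then $I\to\infty$, the corresponding densities converge to $u_0$ in $L^1$. By $L^1$ contraction, it suffices to treat regular data.

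For these we use a two-point maximum principle in the manner of Korevaar \cite{Kor}. We have
\[
 \partial_tW=W^2\Delta W-(2a-1)W|\nabla W|^2 .
\]
On $[0,T]$, Lemma \ref{Lreg} gives $W\le C\omega$ and $|\nabla W|+W|\rD^2W|\le C$. For $x,y\in\R^n$ put $\bar x=(x+y)/2$ and
\[
 \overline W=\tfrac12\big(W(x)+W(y)\big),\qquad G=W(\bar x)-\overline W,\qquad\Phi=\eps e^{Kt}\big(\omega(x)^2+\omega(y)^2\big).
\]
Then $G<\Phi$ at $t=0$ and near spatial infinity. Suppose that $G=\Phi$ at a first time $t\le T$ and a point $(x,y)$. There $\partial_tG\ge K\Phi$.

The first order conditions give $|\nabla W(x)-\nabla W(\bar x)|=4\eps e^{Kt}|x|$. Hence
\[
 W(x)\,\big||\nabla W(x)|^2-|\nabla W(\bar x)|^2\big|\le C\Phi,
\]
and likewise at $y$. The second order conditions in the directions $(W(x)e_i,W(y)e_i)$, summed over $i$, give
\[
 \overline W^2\Delta W(\bar x)-\tfrac12\big(W^2\Delta W(x)+W^2\Delta W(y)\big)\le C\Phi .
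\]
Since $0\le W(\bar x)^2-\overline W^2\le2W(\bar x)G$, we conclude that
\[
 \partial_tG\le\big(W(\bar x)^2-\overline W^2\big)\Delta W(\bar x)-(2a-1)G|\nabla W(\bar x)|^2+C\Phi\le C'\Phi,
\]
with $C'$ independent of $\eps$ and $K$. For $K>C'$ this is a contradiction. Letting $\eps\to0$ gives $G\le0$, so $W(\cdot,t)$ is convex.

(b) The initial pressure is a positive, nonconstant, nondecreasing convex function of $|x|^2$, so it is at least $c\,\omega^2$. It is an almost everywhere limit of smooth, increasing, convex and eventually affine functions of $|x|^2$ with the same lower bound. The corresponding data are regular and converge to $u_0$ in $L^1$.

For such data, use \eqref{ss} with $t+1$ in place of $t$. By Lemma \ref{Lreg}, the functions $z$, $\psi$ and $s\psi$ are bounded on bounded time intervals. We read \eqref{zeq} and \eqref{psieq} as linear parabolic equations on $\R^{n+2}$ and $\R^{n+4}$. Their diffusion coefficients are $O(\omega^2)$, their drifts are $O(\omega)$, and their zero order coefficients are bounded. The maximum principle, with barrier $\eps e^{K\tau}\omega^2$, gives $z\ge0$ and $\psi\ge0$. Monotonicity and convexity in $|x|^2$ pass to the limit by $L^1$ contraction.

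Finally, apply the strong maximum principle to \eqref{zeq} and \eqref{psieq} for the limiting solution. Since $\Pi$ is never constant in space, $z>0$. If $\psi$ vanishes at some point, then it vanishes identically at all earlier times. In that case $P$ is affine in $|x|^2$ for small $t$, so $u$ is a time-translated Barenblatt solution and $u_0$ is a Barenblatt profile.

\end{document}
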